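# A short proof that spatially coupled MacKay–Neal codes achieve capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kasai proved that spatially coupled $(\ell,3,3)$ MacKay–Neal codes achieve capacity under belief propagation on binary-input memoryless symmetric channels, for every $\ell\ge4$. That proof is computer-assisted. We give a short proof that can be checked by hand and treats all $\ell$ at once. It also gives an explicit coupling width: at gap $\delta$ to capacity, any $w\ge10^5/\delta$ suffices, independently of $\ell$ and of the channel.

## 1. Introduction

### Previous results

Spatially coupled regular LDPC codes approach capacity under belief propagation (BP) on binary-input memoryless symmetric (BMS) channels as their degrees grow [5]. Kasai and Sakaniwa [4] proposed coupling MacKay–Neal (MN) codes [8] to keep the degrees fixed. Capacity achievement on the erasure channel was proved for degrees $(\ell,2,2)$ by Obata, Jian, Kasai and Pfister [9], and for $(\ell,3,3)$ by Okazaki and Kasai [10].

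Kasai [1, Theorem 1.1] proved the $(\ell,3,3)$ result for all BMS channels. The main step is that a potential $U$ is positive at every imperfect fixed point of uncoupled density evolution. That step uses extremal information combining, analytic estimates in two regions of moments, a separate argument for $\ell\ge33$, and interval arithmetic on 3,599 rectangles for $4\le\ell\le32$. Compactness then gives a non-explicit gap $\Delta>0$, and a second-variation argument shows that coupling width $w>75(\ell+1)/(2\Delta)$ suffices.

To my knowledge this is the only previous proof. The sequel [2] imports it, including the certificates. The analytic theorem of [3] concerns a different problem, MAP decoding of the uncoupled ensemble.

### The theorem

The ensemble is that of [1] and is recalled in Section 2.

**Theorem 1.** *Let $\ell\ge4$ be an integer and $R=3/\ell$.*

*(a) Let $0<\delta\le1-R$ and $w\ge10^5/\delta$. For every finite chain length and every BMS channel $c$ with capacity $C(c)\ge R+\delta$, density evolution of the terminated coupled $(\ell,3,3)$ ensemble of width $w$ converges to perfect information.*

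*(b) For every BMS channel $c$ with $C(c)>R$, these ensembles contain a sequence of codes whose actual transmitted rate tends to $R$ and whose average BP bit error probabilities on $c$ tend to zero, for both punctured and transmitted bits.*

This is Theorem 1.1 of [1] in full, with the width made explicit. The separate degree-two result of [1] is not considered here.

### What is new

1. **Positivity of the potential (Section 3).** One polynomial identity shows that $U$ can receive negative contributions only from moments of the transmitted-bit message that fall below $R$. One inequality bounds those contributions by the Bhattacharyya parameter. What remains is the sign of three polynomials in one variable, of degree at most four. There is no computer verification, extremal information combining, case distinction in $\ell$, or compactness argument for the gap. The only numerical fact used is $\ln2<0.7$.

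2. **Threshold saturation (Section 4).** Two telescoping sums show that a stalled decoder produces an imperfect fixed point with $U\le6/w$. No coupled potential, descent lemma or second variation is needed.

3. **An explicit width.** The width in Theorem 1(a) is linear in $1/\delta$ and independent of $\ell$.

Several ideas come from [1]: the potential, its expansion in moments, the Bhattacharyya argument separating fixed points from perfect information, and the use of an auxiliary erasure channel to control the rate. Formula (7) below is a term-by-term counterpart of the decomposition in [1, Lemma 4.1]. Comparing with a one-sided chain and recovering the potential by summing along a fixed profile are ideas from the threshold-saturation literature [6, 7, 12]. No result of [1] is assumed. We use only standard facts about BMS channels and density evolution, stated below.

## 2. Setting

### Densities

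A BMS channel, or *density*, $x$ is a mixture of binary symmetric channels (BSCs) with crossover probability $(1-D)/2$, where the random variable $D\in[0,1]$ is known to the receiver. We identify $x$ with the law of $D$. With $h_2$ the binary entropy in bits, put

$$
H(x)=\mathbb E\,h_2\Big(\frac{1-D}2\Big),\qquad Z(x)=\mathbb E\sqrt{1-D^2},\qquad \mu_k(x)=\mathbb E\,D^{2k}.
$$

The capacity is $C(x)=1-H(x)$. The perfect density $\Delta_\infty$ has $D=1$, and the useless density $\Delta_0$ has $D=0$.

The variable-node operation $x\star y$ combines independent observations of one bit. The check-node operation $x\boxtimes y$ multiplies independent copies of the two variables $D$. Both are commutative, associative and bilinear. We write $x\preceq y$ if $y$ is a degraded version of $x$. In particular $\Delta_\infty\preceq x\star y\preceq x\preceq\Delta_0$.

Set

$$
\gamma=\frac1{2\ln2}>\frac57,\qquad \gamma_k=\frac{\gamma}{k(2k-1)},\qquad\text{so that}\quad\sum_{k\ge1}\gamma_k=1 .
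$$

We use the following standard facts [7, Section II].

- **Order and limits.** Degradation is preserved by $\star$, $\boxtimes$, mixtures and weak limits, and $x\preceq y$ implies $\mu_k(x)\ge\mu_k(y)$. Monotone sequences converge weakly. The maps $\star,\boxtimes,H,\mu_k$ are weakly continuous.
- **Identities.** We have $H(x\star y)+H(x\boxtimes y)=H(x)+H(y)$ and

$$
C(x)=\sum_k\gamma_k\mu_k(x),\qquad \mu_k(x\boxtimes y)=\mu_k(x)\mu_k(y),\qquad Z(x\star y)=Z(x)Z(y).\tag{1}
$$

These identities give

$$
H(x\star y)=\sum_k\gamma_k\,(1-\mu_k(x))(1-\mu_k(y)).\tag{2}
$$

Jensen's inequality, (1), and the bound $1-uv\le(1-u)+(1-v)$ on $[0,1]^2$ give

$$
\mu_1(x)^k\le\mu_k(x)\le\mu_1(x),\qquad Z(x)^2\le1-\mu_1(x)\le H(x),\qquad Z(x\boxtimes y)\le Z(x)+Z(y).\tag{3}
$$

### The ensemble

Each section $i\in\mathbb Z$ contains $RM$ punctured variables of degree $\ell$, $M$ transmitted variables of degree 3, and $M$ parity checks with three sockets of each type. Here $RM$ and $3M/w$ are integers.

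For each type and each section, split the $3M$ variable sockets uniformly at random into $w$ equal groups labelled $0,\dots,w-1$, and do the same for the $3M$ check sockets. Match group $r$ of variable section $i$ uniformly with group $r$ of check section $i+r$. All choices are independent.

Variables outside the *active* sections $1,\dots,L$ are fixed to zero. Only the $N=LM$ active transmitted bits are sent. The *actual transmitted rate* is the dimension of the projection of the code onto these bits, divided by $N$.

### Density evolution

Messages are described by pairs of densities, with the punctured type first. Order and mixtures of pairs are componentwise, and $\mathsf e=(\Delta_\infty,\Delta_\infty)$ denotes perfect information. On the channel $c$, the check and variable maps are

$$
\mathsf g(a,b)=\big(a^{\boxtimes2}\boxtimes b^{\boxtimes3},\ a^{\boxtimes3}\boxtimes b^{\boxtimes2}\big),\qquad
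\mathsf f(q_1,q_2)=\big(q_1^{\star(\ell-1)},\ c\star q_2^{\star2}\big).
$$

For a profile of pairs $(p_i)_{i\in\mathbb Z}$, put

$$
x_j=\frac1w\sum_{r=0}^{w-1}p_{j-r},\qquad y_i=\frac1w\sum_{r=0}^{w-1}\mathsf g(x_{i+r}).\tag{4}
$$

On active sections, density evolution starts from $p_i=(\Delta_0,c)$ and repeatedly replaces $p_i$ by $\mathsf f(y_i)$. On all other sections, $p_i=\mathsf e$ throughout. It *converges to perfect information* if every $p_i$ tends to $\mathsf e$.

A *fixed point* means a single pair $p$ with $p=\mathsf f(\mathsf g(p))$.

### The potential

Let $\pi(A,B)=1-3A^2B^3-3A^3B^2+5A^3B^3$, and define

$$
Q(a,b)=\sum_k\gamma_k\,\pi(\mu_k(a),\mu_k(b)),\qquad
F(q_1,q_2)=R\,H(q_1^{\star\ell})+H(c\star q_2^{\star3}),
$$

$$
U(p)=Q(p)-F(\mathsf g(p)).
$$

Both $Q$ and $F$ are continuous and vanish at $\mathsf e$.

## 3. The potential is positive at imperfect fixed points

**Lemma 2.** *Every density $b$ satisfies*

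$$
\sum_{k\ge2}\gamma_k(1-\mu_k(b))^2\le\tfrac34\,\gamma\,Z(b)^2 .
$$

*Proof.* By Minkowski's inequality, the square root of the left side is at most its average over the BSC components of $b$. Since $Z$ is linear in $b$, we may assume that $b$ is a BSC. The noiseless case is trivial, so let the crossover probability be $\theta/(1+\theta)$ with $0<\theta\le1$. Put

$$
z=Z(b)^2=1-\mu_1(b)=\frac{4\theta}{(1+\theta)^2}.
$$

By (2), the sum to be bounded is $H(b\star b)-\gamma z^2$. Two observations through $b$ disagree with probability $z/2$, and then leave one bit of uncertainty. If they agree, the posterior odds of error are $\theta^2$. Hence

$$
H(b\star b)=\frac{2\theta\ln2+(1+\theta^2)\ln(1+\theta^2)-2\theta^2\ln\theta}{(1+\theta)^2\ln2}
\le\gamma z\Big(\ln2+\theta\ln\frac2\theta\Big),
$$

where we used the chord bound $(1+v)\ln(1+v)\le2v\ln2$ on $[0,1]$. As $\ln2<0.7$, it remains to prove

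$$
\theta\ln(2/\theta)-\tfrac1{20}\le z.\tag{5}
$$

The left side of (5) is concave. Its tangents at $\theta=1/20$ and $\theta=1/2$ have slopes $\ln40-1<11/4$ and $\ln4-1<2/5$. It is therefore bounded above by both of the lines $\frac{11}4\theta$ and $\frac9{20}+\frac25\theta$.

The function $z(\theta)$ is concave on $[0,1]$, with values $0,\frac59,1$ at $\theta=0,\frac15,1$. So it lies above the first line on $[0,\frac15]$ and above the second on $[\frac15,1]$. ∎

**Proposition 3.** *If $C(c)\ge R+\delta$ with $\delta>0$, then every fixed point $p\ne\mathsf e$ satisfies $U(p)\ge\delta/10500$.*

*Proof.* Write $p=(a,b)$ and $\mathsf g(p)=(q_1,q_2)$, and put

$$
A_k=\mu_k(a),\qquad B_k=\mu_k(b),\qquad m=A_1,\qquad n=B_1,\qquad T=mn.
$$

**An identity.** Define two polynomials, both nonnegative on $[0,1]^2$:

$$
d=(1-A)(1-A^2B^3),\qquad s=AB(1-AB)^2+A^2B^2(1-A)(1-B)(2-B).
$$

They satisfy

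$$
\pi(A,B)-(1-B)(1-A^3B^2)=s+Bd,\tag{6}
$$

because both sides expand to $B-3A^2B^3-2A^3B^2+4A^3B^3$. Let $d_k,s_k$ be their values at $(A_k,B_k)$.

At a fixed point, $F(q_1,q_2)=R\,H(a\star q_1)+H(b\star q_2)$. Expanding these two entropies by (2) and applying (6), we obtain

$$
U(p)=\sum_k\gamma_k\big[s_k+(B_k-R)\,d_k\big].\tag{7}
$$

Only terms with $B_k<R$ can be negative. Put

$$
G_+=\sum_k\gamma_k\max(B_k-R,0),\qquad G_-=\sum_k\gamma_k\max(R-B_k,0).
$$

Since $b=c\star q_2^{\star2}\preceq c$, we have $n\ge\sum_k\gamma_kB_k=C(b)\ge R+\delta$. So the term $k=1$ of $G_-$ vanishes, and

$$
G_+\ge G_-+\delta,\qquad G_+\ge\gamma(n-R).\tag{8}
$$

By (3), $d_1\le d_k\le1$ and $T^k\le A_kB_k\le T$. In (7), keep the first summand of $s_k$ for $k\le3$ and the second summand for $k=1$. With $\tau=T+T^2/6+T^3/15$, this gives

$$
U(p)\ge\gamma(1-T)^2\tau+\gamma T^2(1-m)(1-n)+d_1G_+-G_-.\tag{9}
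$$

We bound $G_-$ trivially when $T$ is small, and by Lemma 2 otherwise.

**Case $T\le1/3$.** We have $G_-\le(1-\gamma)R\le\frac25\gamma R$. By (8),

$$
d_1G_+-G_-\ge\delta d_1-\tfrac25\gamma R(1-d_1).
$$

Using $R\le n-\delta$ and $R\le3/4$,

$$
R(1-d_1)=Rm+R(n-T)T^2\le T-\delta m+\tfrac34(1-T)T^2 .
$$

Thus (9) yields

$$
U(p)\ge\gamma T\Big[(1-T)^2\Big(1+\frac T6\Big)-\frac25-\frac3{10}T(1-T)\Big]+\delta\Big(d_1+\frac25\gamma m\Big).
$$

The bracket decreases on $[0,\frac13]$, and its value at $\frac13$ is $\frac{38}{81}-\frac7{15}>0$. Also $d_1\ge\frac89(1-m)$ and $\frac25\gamma>\frac14$. Hence $U(p)\ge\delta/4$.

**Case $T\ge1/3$.** Put

$$
\varepsilon=1-R\ge\tfrac14,\qquad \xi=1-m\in[0,1-T],\qquad \eta=1-\mu_1(q_2)=1-T^2+\xi T^2 .
$$

By (1) and (3), the equation $b=c\star q_2^{\star2}$ gives

$$
Z(b)^2=Z(c)^2Z(q_2)^4\le(\varepsilon-\delta)\eta^2 .
$$

Moreover $R-B_k=(1-B_k)-\varepsilon\le(1-B_k)^2/(4\varepsilon)$. Lemma 2 therefore gives

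$$
G_-\le\frac{3\gamma}{16\varepsilon}Z(b)^2\le\frac3{16}\gamma(1-\delta)\eta^2 .
$$

Since $d_1\ge\xi(1-T^2)$, (8) shows that the two middle terms of (9) sum to at least

$$
\gamma\,\xi T^2(1-T^2)\big[(1-n)+(n-R)\big]\ge\tfrac14\gamma\,\xi T^2(1-T^2).
$$

Consequently

$$
U(p)\ge\gamma\,\Phi(\xi)+\tfrac3{16}\gamma\,\delta\,\eta^2,\tag{10}
$$

where

$$
\Phi(\xi)=(1-T)^2\tau+\tfrac14\xi T^2(1-T^2)-\tfrac3{16}(1-T^2+\xi T^2)^2 .
$$

For fixed $T$, the function $\Phi$ is concave. At the two ends of $[0,1-T]$,

$$
16\,\Phi(0)\ge(1-T)^2\big[16T-3(1+T)^2\big]=(1-T)^2(3T-1)(3-T)\ge0,
$$

$$
16\,\Phi(1-T)=(1-T)^2\Big[-3+10T-\tfrac73T^2-\tfrac{14}{15}T^3-3T^4\Big]\ge0 .
$$

The last inequality holds because the bracket is concave for $T\ge0$ and takes the values $\frac1{405}$ at $T=\frac13$ and $\frac{11}{15}$ at $T=1$. Hence $\Phi(\xi)\ge0$.

It remains to bound $\eta$ from below. Let $\zeta=\max\{Z(q_1),Z(q_2)\}$. The fixed-point equations give $Z(a),Z(b)\le\zeta^2$, so $\zeta>0$ because $p\ne\mathsf e$. By (3), $\zeta\le5\zeta^2$. Therefore

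$$
\tfrac1{25}\le\zeta^2\le1-T^3\le\tfrac32(1-T^2)\le\tfrac32\eta .
$$

Now (10) gives $U(p)\ge\frac3{16}\cdot\frac57\cdot\big(\frac2{75}\big)^2\delta=\delta/10500$. ∎

## 4. A stalled decoder gives a fixed point of small potential

For pairs of densities, define

$$
\big\langle(a,b),(q_1,q_2)\big\rangle=3H(a\star q_1)+3H(b\star q_2),
$$

and extend this bilinearly to differences. For densities $u$ and $q\preceq q'$, (2) gives

$$
H(u\star q')-H(u\star q)=\sum_k\gamma_k(1-\mu_k(u))\,(\mu_k(q)-\mu_k(q')).\tag{11}
$$

This is nonnegative, and it can only increase when $u$ is degraded. Hence, for pairs $y\preceq y'$, the quantity $\langle x,y'-y\rangle$ is nonnegative and nondecreasing in the pair $x$.

**Lemma 4.** *For pairs $x\preceq x'$ and $y\preceq y'$,*

$$
Q(x')-Q(x)\le\langle x',\mathsf g(x')-\mathsf g(x)\rangle,\qquad
F(y')-F(y)\ge\langle\mathsf f(y),y'-y\rangle .
$$

*Proof.* Direct differentiation gives

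$$
\mathrm d\pi=3(1-A)\,\mathrm d(1-A^2B^3)+3(1-B)\,\mathrm d(1-A^3B^2).
$$

Integrate along the segment from the $k$th moments of $x$ to those of $x'$. Both $A$ and $B$ are nonincreasing along it. So both differentials on the right are nonnegative, and $1-A$ and $1-B$ are at most their final values. Summing with weights $\gamma_k$ and using (11) proves the first inequality.

For the second, write $y=(q_1,q_2)$ and $y'=(q_1',q_2')$. In $H(q_1^{\star\ell})$, replace the factors $q_1$ by $q_1'$ one at a time. Each of the $\ell$ increments has the form $H(u\star q_1')-H(u\star q_1)$ with $u\succeq q_1^{\star(\ell-1)}$. By (11), it is at least its value at $u=q_1^{\star(\ell-1)}$. Treat the three factors $q_2$ in $H(c\star q_2^{\star3})$ in the same way, and use $R\ell=3$. ∎

**Proposition 5.** *If density evolution of width $w$ fails to converge to perfect information for some chain length $L$, then there is a fixed point $p\ne\mathsf e$ with $U(p)\le6/w$.*

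*Proof.* Run density evolution with all sections $i\ge1$ active. The update preserves degradation, and $\mathsf f(y)\preceq(\Delta_0,c)$ for every $y$. By induction on the iteration number, the resulting profiles are

- degraded versions of the corresponding profiles of the chain of length $L$;
- nondecreasing in the position $i$, with respect to $\preceq$;
- nonincreasing in the iteration number.

They therefore converge to a nondecreasing profile $(p_i)$ that is not identically $\mathsf e$. With $x_j,y_i$ defined from this profile by (4), continuity gives $p_i=\mathsf f(y_i)$ for $i\ge1$, while $p_i=\mathsf e$ for $i\le0$. In particular, $p_i\preceq\mathsf f(y_i)$ for every $i$.

Let $p=\lim_{i\to\infty}p_i$, so that $p\ne\mathsf e$. As $i\to\infty$ we have $x_i\to p$ and $y_i\to\mathsf g(p)$, so $p$ is a fixed point. For $i\le-w$ we have $x_i=y_i=\mathsf e$.

Put $\nu_j=\mathsf g(x_j)-\mathsf g(x_{j-1})$. For every pair $x$ we have $0\le\langle x,\nu_j\rangle\le\langle(\Delta_0,\Delta_0),\nu_j\rangle$, and these upper bounds telescope:

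$$
\sum_{j\in\mathbb Z}\langle(\Delta_0,\Delta_0),\nu_j\rangle=\langle(\Delta_0,\Delta_0),\mathsf g(p)\rangle\le6.\tag{12}
$$

Thus all sums below converge absolutely. Summing the first inequality of Lemma 4 along the profile gives

$$
Q(p)\le\sum_j\langle x_j,\nu_j\rangle .
$$

Summing the second, and using $p_{i-1}\preceq\mathsf f(y_{i-1})$ and (4), gives

$$
F(\mathsf g(p))\ge\sum_i\langle p_{i-1},y_i-y_{i-1}\rangle
=\frac1w\sum_i\sum_{r=0}^{w-1}\langle p_{i-1},\nu_{i+r}\rangle
=\sum_j\langle x_{j-1},\nu_j\rangle .
$$

Subtract these bounds. Since $x_j-x_{j-1}=(p_j-p_{j-w})/w$, (12) yields

$$
U(p)\le\frac1w\sum_j\langle p_j-p_{j-w},\nu_j\rangle\le\frac1w\sum_j\langle p_j,\nu_j\rangle\le\frac6w .\qquad∎
$$

**Proof of Theorem 1(a).** If $w\ge10^5/\delta$, then $6/w<\delta/10500$. By Propositions 3 and 5, density evolution converges to perfect information. ∎

## 5. Finite codes and their rate

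We use the standard link between density evolution and finite graphs [11]. With fair tie-breaking, BP error probabilities on a BMS channel do not depend on the codeword sent. For fixed $L$, $w$ and number of iterations, the ensemble-average bit error probabilities converge to their density-evolution values as $M\to\infty$.

The usual proof of this convergence applies to the present ensemble. The computation neighbourhood of a bit exposes a bounded number of sockets, and every socket group has size proportional to $M$. So, outside an event of probability $O(1/M)$, the neighbourhood can be coupled to a tree with independent uniform offsets, which is what (4) describes.

If $y_i=(q_1,q_2)$, the two bit posteriors in section $i$ have densities $q_1^{\star\ell}$ and $c\star q_2^{\star3}$. Their error probabilities $\mathbb E(1-D)/2$ tend to zero when density evolution converges to perfect information.

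**Proof of Theorem 1(b).** Fix $0<\delta<\min\{C(c)-R,\frac12\}$, and let $c'$ be the erasure channel of capacity $R+\delta$. Choose $w\ge10^5/\delta$ and $L\ge w/\delta$.

Consider the four average BP bit error probabilities given by the two bit types and the two channels $c,c'$. By part (a), we can choose the number of iterations, and then $M$, so that their sum has ensemble mean at most $\delta$. Fix one graph for which the sum is at most $\delta$. Let $\mathcal C$ be its code on all active bits, and let $\kappa$ be the dimension of its projection onto the $N$ transmitted bits. Send a uniformly random word of $\mathcal C$.

*Lower bound on the rate.* There are $(1+R)N$ active bits and at most $(L+w-1)M\le(1+\delta)N$ nontrivial checks. Hence $\dim\mathcal C\ge(R-\delta)N$.

Let $\mathcal K$ be the kernel of the projection. Suppose a punctured bit is nonzero in some word of $\mathcal K$. Adding that word flips the bit without changing anything transmitted, so every decoder errs on this bit with probability $1/2$. There are therefore at most $2\delta RN$ such bits. It follows that $\dim\mathcal K\le2\delta N$, and so

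$$
\kappa=\dim\mathcal C-\dim\mathcal K\ge(R-3\delta)N .
$$

*Upper bound on the rate.* The transmitted word $X$ is uniform on the projected code. Let $Y$ be its output through $c'$. The capacity bound for a memoryless channel, bitwise Fano inequalities, and concavity of $h_2$ give

$$
\kappa=I(X;Y)+H(X\mid Y)\le(R+\delta)N+\sum_{i=1}^NH(X_i\mid Y)\le\big(R+\delta+h_2(\delta)\big)N .
$$

Let $\delta\to0$ along a sequence. The selected codes have $\kappa/N\to R$, and both of their average BP bit error probabilities on $c$ tend to zero. The degrees $(\ell,3,3)$ are fixed throughout. ∎
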